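# Test elements: the Retract Theorem for all compact groups, and its almost sure form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Snopce and Tanushevski proved that an element of a finitely generated profinite group is a test element if and only if it lies in no proper retract. We extend this to every compact group, and show that the extension must allow discontinuous retractions. For a large class of profinite groups we sharpen the criterion: for almost every g, the only retract that needs checking is the procyclic group generated by g. This gives the exact Haar measure of the set of test elements, and their exact density in free groups and surface groups. We also construct test elements of free groups that are not test elements of the profinite completion.

## 1. Introduction

An element g of a group G is a *test element* if every endomorphism fixing g is an automorphism. A *retract* is the image of an idempotent endomorphism. We call G a *Turner group* if its test elements are exactly the elements lying in no proper retract.

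For topological groups we distinguish *abstract* endomorphisms and retracts from *continuous* ones. For finitely generated profinite groups the two notions agree, by Nikolov and Segal [NS]. We write $[x,y]=xyx^{-1}y^{-1}$, and higher commutators are left-normed.

### Known results

**The Retract Theorem.** Free groups of finite rank [Tu] and torsion-free hyperbolic groups [Gr] are Turner groups. The main theorem of Snopce and Tanushevski [ST1, Theorem 3.5] is that finitely generated profinite groups are Turner groups. The widest profinite version I know follows from Reid [Re, Theorem A]. It covers continuous endomorphisms of groups of *type (F)*, meaning groups with finitely many open subgroups of each index.

**Abundance of test elements.** Test elements are dense in the Frattini subgroup of a non-abelian free pro-p group of finite rank, and profinitely dense in $F_n$ [ST1]. Their annular density in $F_2$ is $1-6/\pi^2$ [KRSS]. For higher rank and for surface groups, [ST2] proves that the density is positive. For balls in $F_3$, the bounds recorded there are about $7.6\cdot10^{-8}$ and $0.734$.

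**Completions.** For $n\ge3$, some test elements of $F_n$ are not test elements of any pro-p completion (see [STZ, Remark 2.3]). On the other hand, [Si, Proposition 3.4] asserts that every test element of $F_n$ is a test element of the full profinite completion $\widehat F_n$.

### New results

**Theorem A.** *Let G be a compact Hausdorff group and let $X\subseteq G$.*

1. *Every abstract endomorphism of G fixing X pointwise is an automorphism if and only if X lies in no proper abstract retract. In particular, every compact group is a Turner group.*
2. *Suppose that G is profinite and has a base at 1 of open subgroups invariant under all continuous endomorphisms. Then the same holds for continuous endomorphisms and retracts.*
3. *The continuous statement is false for the free pro-p group of countably infinite rank.*

Each of (1) and (2) contains [ST1, Theorem 3.5]. The class in (2) strictly contains the groups of type (F).

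Let $\mathcal C$ be a non-trivial class of finite groups closed under subgroups, quotients and extensions. Let $\pi$ be the set of primes p with $\mathbb Z/p\in\mathcal C$. For a finitely generated profinite group L, let $b_p(L)$ be the rank of $\operatorname{Hom}(L,\mathbb Z_p)$.

**Theorem B.** *Let G be an infinite finitely presented pro-$\mathcal C$ group with no non-trivial finite normal subgroup. Suppose that for each $p\in\pi$,*
$$\frac{b_p(L)^2}{m\log m}\longrightarrow\infty\quad\text{for open subgroups } L \text{ of index } m\to\infty. \tag{$*$}$$
*Then Haar-almost every $g\in G$ is a test element if and only if $\overline{\langle g\rangle}$ is not a retract. The set of test elements has measure*
$$1-\prod_{p\in\pi}\bigl(1-p^{-b_p(G)}\bigr).$$

Condition $(*)$ holds whenever G has a presentation with at least two more generators than relators; see (2) in Section 3. The following groups have such presentations and are torsion-free.

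| Group | Measure of the set of test elements |
|---|---|
| free profinite of rank $n\ge2$ | $1-1/\zeta(n)$ |
| profinite orientable surface group of genus $h\ge2$ | $1-1/\zeta(2h)$ |
| free pro-p of rank $n\ge2$ | $p^{-n}$, so full measure in the Frattini subgroup |
| Demushkin of rank $d\ge3$ | $p^{-d}$ if $G^{ab}$ is torsion-free, otherwise $p^{1-d}$ |

**Theorem C.** *Let Γ be a Turner group that is residually finite-p for every prime p and has a finite presentation with at least two more generators than relators. Let T be its set of test elements and b its first Betti number.*

1. *Let $w_N$ be the random walk on Γ given by a symmetric probability measure whose support is finite, generates Γ and contains 1. Then $\Pr(w_N\in T)\to1-1/\zeta(b)$.*
2. *Let Γ be free of rank at least 2, or an orientable surface group of genus at least 2. Let $S_N$ be the sphere of radius N for the standard generators. Then*
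$$\frac{|T\cap S_N|}{|S_N|}=1-\frac1{\zeta(b)}\Bigl(1-\frac{(-1)^N}{2^b-1}\Bigr)+o(1).$$

The hypotheses hold for non-abelian free groups and for all closed surface groups of negative Euler characteristic, orientable or not [ST1, §7]. Summing (2) over spheres, the upper and lower densities of T in the balls of $F_n$ are
$$1-\frac1{\zeta(n)}\Bigl(1\mp\frac{n-1}{n(2^n-1)}\Bigr).$$
For $F_3$ these are about $0.247$ and $0.089$. The lower bounds of [ST2] apply to every finite generating set, whereas (2) concerns the standard one.

For free groups, (2) could also be derived from Puder's theorem on generic primitivity rank [Pu]. That theorem does not cover surface groups or profinite groups.

**Theorem D.** *There is a finitely generated subgroup H of a finitely generated free group F such that $\overline H$ is a retract of $\widehat F$, but H is not a retract of F. For all sufficiently large n, some test element of $F_n$ is not a test element of $\widehat F_n$, nor of any pro-$\mathcal C$ completion of $F_n$.*

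This disproves [Si, Proposition 3.4]. The argument there assumes that a retract of $\widehat F$ meets F in a retract, which fails for $\overline H$.

**Methods.** Theorem A(1) is a short application of the Ellis–Numakura lemma, and the idea is close to Taylor's minimum compact structures [Ta]. The main new argument is the count in Section 3. It plays the quadratic size of class-two quotients of open subgroups against subgroup growth.

## 2. Proof of Theorem A

We use the Ellis–Numakura lemma [El]: a non-empty compact Hausdorff semigroup in which all right multiplications are continuous contains an idempotent.

**(1)** A retraction onto a proper retract containing X fixes X and is not surjective. This gives one implication.

Conversely, suppose that X lies in no proper retract. Let $M\subseteq G^G$ be the monoid of abstract endomorphisms fixing X pointwise. It is defined by the closed conditions $\psi(xy)=\psi(x)\psi(y)$ for $x,y\in G$ and $\psi(x)=x$ for $x\in X$. So M is compact in the product topology.

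Fix $\varphi\in M$. The map $\psi\mapsto\psi\circ\varphi$ is continuous, because its x-coordinate is evaluation at $\varphi(x)$. Hence $M\varphi$ is a compact subsemigroup, and it contains an idempotent $\psi\varphi$. The image of this idempotent is a retract containing X, so it is G. Therefore $\psi\varphi=\mathrm{id}$.

Every element of the monoid M thus has a left inverse in M, so M is a group.

**(2)** A pointwise limit of continuous endomorphisms maps each subgroup of the given base into itself, since these subgroups are closed. The limit is therefore continuous. So the continuous members of M form a compact submonoid, and the proof of (1) applies to it.

**(3)** Let F be the free pro-p group on a basis $x_0,x_1,\dots$ converging to 1, and put
$$g=[x_0,x_1][x_1,x_2][x_2,x_3]\cdots.$$
The continuous endomorphism $x_0\mapsto1$, $x_{i+1}\mapsto x_i$ fixes g and is not injective. It remains to show that g lies in no proper continuous retract. We show that every continuous endomorphism φ fixing g is surjective.

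If not, there is a non-zero continuous homomorphism $\chi:F\to\mathbb F_p$ with $\chi\varphi=0$. Let j be the largest index with $\chi(x_j)\ne0$. Define $\rho:F\to UT_3(\mathbb F_p)$ by
$$\rho(x_i)=\begin{pmatrix}1&\chi(x_i)&0\\0&1&\delta_{i,j+1}\\0&0&1\end{pmatrix}.$$
The upper right entry of $\rho(g)$ is $\chi(x_j)-\chi(x_{j+2})=\chi(x_j)\neq0$. But $\rho\varphi(F)$ consists of matrices with $(1,2)$-entry zero, so it is abelian. Hence $\rho(g)=\rho\varphi(g)=1$, a contradiction. ∎

**The scope of (2).** In a group of type (F), the intersection of all open subgroups of index at most m is open and invariant under continuous endomorphisms. So (2) applies.

For odd p, the product of first congruence subgroups $\prod_{n\ge2}SL_n^1(\mathbb Z_p)$ is not of type (F), but (2) still applies. Indeed, for $m>n$ a continuous homomorphism $SL_m^1\to SL_n^1$ is zero on Lie algebras, so it has finite image and is trivial. Thus each tail $\prod_{n>k}SL_n^1$ is invariant, with finitely generated quotient. Pulling back invariant bases from these quotients gives the required base.

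## 3. Proof of Theorem B

In this section subgroups are closed and homomorphisms are continuous. We write $\mu_L$ for the normalised Haar measure on L.

Call $g\in H$ *p-visible in H* if some homomorphism $H\to\mathbb Z_p$ sends g to 1. If H is a retract of G, an element that is p-visible in H is p-visible in G.

Fix a prime p, an integer $k\ge1$ and a power $q\ge1$ of p. For a profinite group L, let $X_{k,q}(L)$ be the set of $g\in L$ such that
$$g^q\equiv h^{pq}[u_1,v_1]\cdots[u_k,v_k]\pmod{\gamma_3(L)}\tag{1}$$
for some $h,u_i,v_i\in L$. This set is closed, by compactness. If $H\le L$, then $X_{k,q}(H)\subseteq X_{k,q}(L)$.

**Lemma 1.** *Let H be k-generated, and let q annihilate the p-torsion of $H^{ab}$. If $g\in H$ is not p-visible in H, then $g\in X_{k,q}(H)$.*

*Proof.* Write $H^{ab}=\mathbb Z_p^s\times A\times B$, with A a finite p-group and B of order prime to p. The first component of g lies in $p\mathbb Z_p^s$. So the image of $g^q$ lies in $pqH^{ab}$, and $g^q\in h^{pq}\gamma_2(H)$ for some h.

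Let $u_1,\dots,u_k$ generate H. The map $(v_i)\mapsto\prod_i[u_i,v_i]$ is a homomorphism $H^k\to\gamma_2(H)/\gamma_3(H)$. Its image is closed and contains every $[u_i,u_j]$, so it is onto. ∎

Now let G have a pro-$\mathcal C$ presentation with d generators and r relators, and let $p\in\pi$. By Reidemeister–Schreier, an open subgroup L of index m has a pro-$\mathcal C$ presentation with $1+m(d-1)$ generators and $mr$ relators. Therefore
$$1+m(d-r-1)\le b_p(L)\le dm.\tag{2}$$

**Lemma 2.** *For L open of index m, and $b=b_p(L)$,*
$$\mu_L\bigl(X_{k,q}(L)\bigr)\le(pq)^{2kb}\,p^{\,mr-\binom b2}.$$

*Proof.* We first construct a quotient E of L that is a central extension
$$1\to Z\to E\to\mathbb Z_p^b\to1,\qquad Z\cong\mathbb Z_p^c,\qquad c\ge\tbinom b2-mr.$$
The maximal pro-p quotient of L is a free pro-p group F modulo $mr$ relators, and it maps onto $\mathbb Z_p^b$. Let $E_0$ be the free pro-p group of nilpotency class two and rank b. Lift $F\to\mathbb Z_p^b=E_0^{ab}$ to a homomorphism $F\to E_0$, which is necessarily onto.

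The relators map into the central subgroup $\gamma_2(E_0)\cong\mathbb Z_p^{\binom b2}$. Factor out the smallest direct summand of $\gamma_2(E_0)$ containing their images. It has rank at most $mr$, so the quotient is a group E as required.

The set $X_{k,q}(L)$ maps into $X_{k,q}(E)$. It therefore suffices to bound the relative measure of $X_{k,q}(E)$ in each coset $g_0Z$.

Suppose that $g=g_0z$, with $z\in Z$, satisfies (1) in E. Then
$$z^q=g_0^{-q}h^{pq}\kappa,$$
where κ is a product of k commutators. We count the possible right-hand sides modulo $Z^{pq}$.

* In $E/Z=\mathbb Z_p^b$ we have $q\bar g_0=pq\bar h$. So $g_0$ determines $hZ$. As Z is central, $g_0$ determines $h^{pq}$ modulo $Z^{pq}$.
* Commutation is a bilinear map $E/Z\times E/Z\to Z$. So κ modulo $Z^{pq}$ depends only on $2k$ vectors in $(\mathbb Z/pq)^b$.

Hence $z^q$ takes at most $(pq)^{2kb}$ values modulo $Z^{pq}$. Since Z is torsion-free, $z\mapsto z^q$ induces an injection $Z/Z^p\to Z/Z^{pq}$. So z lies in at most $(pq)^{2kb}$ of the $p^c$ cosets of $Z^p$ in Z. ∎

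**Lemma 3.** *If $(*)$ holds for p, then $\sum_L\mu_G(X_{k,q}(L))<\infty$, where L ranges over all open subgroups of G.*

*Proof.* Each open subgroup of index m is the stabiliser of 1 under some homomorphism $G\to\operatorname{Sym}(m)$. So there are at most $m^{dm}$ of them. If there are any, let $\beta(m)$ be the least value of $b_p$ among them. By (2) and Lemma 2, their total contribution is at most
$$m^{dm}(pq)^{2kdm}p^{\,mr-\binom{\beta(m)}2}=p^{\,O(m\log m)-\beta(m)^2/2}.$$
By $(*)$, this is at most $2^{-m}$ for large m. ∎

**Proposition 4.** *Let G be a finitely presented pro-$\mathcal C$ group satisfying $(*)$ for a prime $p\in\pi$. Then almost every $g\in G$ is p-visible in every finitely generated subgroup of infinite index that contains it.*

*Proof.* There are countably many pairs $(k,q)$. By Lemma 3 and the Borel–Cantelli lemma, almost every g lies, for each pair $(k,q)$, in $X_{k,q}(L)$ for only finitely many open L.

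Suppose that g lies in a finitely generated subgroup H of infinite index and is not p-visible in H. By Lemma 1, $g\in X_{k,q}(H)$ for some k and q. So $g\in X_{k,q}(L)$ for every open $L\ge H$. There are infinitely many such L, because their intersection is H. Thus g lies in the exceptional null set. ∎

*Proof of Theorem B.* Let V be the set of elements that are p-visible in G for all $p\in\pi$. The group G maps onto $\prod_{p\in\pi}\mathbb Z_p^{b_p(G)}$. An element lies in V exactly when, for each p, its p-component is non-zero modulo p. Therefore
$$\mu_G(V)=\prod_{p\in\pi}\bigl(1-p^{-b_p(G)}\bigr).$$

If $g\in V$, there is a homomorphism $\lambda:G\to\prod_{p\in\pi}\mathbb Z_p$ with $\lambda(g)=1$. Then $x\mapsto g^{\lambda(x)}$ is a retraction onto $\overline{\langle g\rangle}$.

If $\overline{\langle g\rangle}$ is a retract, it is proper, since $(*)$ excludes procyclic G. So g is not a test element.

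Finally, suppose that g is not a test element. By Theorem A(2), it lies in a proper retract R. The kernel of the retraction is a non-trivial normal subgroup, hence infinite. So R has infinite index, and it is finitely generated. Unless g lies in the union over $p\in\pi$ of the null sets of Proposition 4, it is p-visible in R for every $p\in\pi$. Then $g\in V$.

The three conditions are therefore equivalent outside a null set. ∎

For discrete groups we need an exceptional set whose *closure* is null.

**Proposition 5.** *Let G be a finitely presented pro-p group satisfying $(*)$. Let Y be the set of elements that are not p-visible in G and lie in a retract of infinite index. Then $\mu_G(\overline Y)=0$.*

*Proof.* Let G be d-generated, and let q annihilate the torsion of $G^{ab}$. Let $g\in Y$ lie in the retract R of infinite index. Then R is d-generated, $R^{ab}$ embeds in $G^{ab}$, and g is not p-visible in R. By Lemma 1, $g\in X_{d,q}(R)$.

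Since G is pro-p, R lies in an open subgroup of index exactly $p^j$ for every j. Hence, for every j,
$$Y\subseteq\bigcup_{[G:L]=p^j}X_{d,q}(L).$$
The right-hand side is closed, and by Lemma 3 its measure tends to 0 as $j\to\infty$. ∎

## 4. Proof of Theorem C

We have $b\ge2$. Write $g\mapsto\bar g$ for the projection of Γ onto its torsion-free abelianisation $\mathbb Z^b$. Call g *visible* if $\bar g\notin p\mathbb Z^b$ for every prime p. A visible element generates a proper retract, so it is not a test element.

Let $w_N$ be the random walk in case (1), and a uniformly random element of $S_N$ in case (2). The main step is to prove that
$$\Pr(w_N\text{ is neither visible nor a test element})\to0.\tag{3}$$

**Step 1: a fixed prime.** Call $B\subseteq\Gamma$ *thin* if, for every $\varepsilon>0$, its image in some finite quotient Q has fewer than $\varepsilon|Q|$ elements. We claim that
$$B_p=\{g\notin T:\ \bar g\in p\mathbb Z^b\}$$
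is thin.

The pro-p completion G of Γ has the same presentation as Γ, so it satisfies $(*)$ by (2). Let $g\in B_p$. Since Γ is a Turner group, g is fixed by an idempotent endomorphism $\rho\neq\mathrm{id}$.

The group Γ is torsion-free, being residually finite-p for two different primes. So $\ker\rho$ is infinite. As Γ embeds in G, the extension of ρ to G also has infinite kernel. Thus g lies in a retract of G of infinite index. Also g is not p-visible in G. By Proposition 5, the closure of $B_p$ in G is null, which proves the claim.

**Step 2: $\Pr(w_N\in B)\to0$ for every thin set B.** In case (1), the walk is irreducible and aperiodic on each finite quotient. It therefore equidistributes there, and the assertion follows.

In case (2) we use the following ergodic theorem. For a probability-preserving action of Γ, the averages of a bounded function over $S_{2N}$ converge almost everywhere to its conditional expectation on the sets invariant under all elements of even length. This is proved in [Bu] for free groups. For surface groups it is [BKS, Theorem A], applied to the standard regular fundamental polygon, which has even corners and at least eight sides.

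Apply this to the translation action on a finite quotient Q and the indicator function of the image of B. The elements of even length map onto a subgroup of index at most 2 in Q. So $\limsup_N\Pr(w_{2N}\in B)\le2\varepsilon$, with ε arbitrary.

For odd radii, use
$$|B\cap S_{2N+1}|\le\sum_{s\in S_1}|Bs^{-1}\cap S_{2N}|.$$
Each $Bs^{-1}$ is thin, and $|S_{2N}|=O(|S_{2N+1}|)$ because $|S_N|\asymp\lambda^N$ for some $\lambda>1$ [Co].

**Step 3: large primes.** In both cases the random variables $\bar w_N/\sqrt N$ are tight, and for some constant C,
$$\max_x\Pr(\bar w_N=x)\le CN^{-b/2}.$$
In case (1) these are classical facts about random walks on $\mathbb Z^b$. In case (2) they follow from Sharp's local limit theorem, as stated in [ACV, Theorem 4.2 and Proposition 4.9].

The cube $[-K\sqrt N,K\sqrt N]^b$ contains at most $(3K\sqrt N/p)^b$ non-zero points of $p\mathbb Z^b$; it contains none if $p>K\sqrt N$. So the probability that $\bar w_N\in p\mathbb Z^b$ for some prime $p>P$ is at most
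$$CN^{-b/2}+\Pr\bigl(\|\bar w_N\|_\infty>K\sqrt N\bigr)+C(3K)^b\sum_{p>P}p^{-b}.$$
Let $N\to\infty$, then $P\to\infty$, then $K\to\infty$. Since $b\ge2$, we get
$$\lim_{P\to\infty}\limsup_{N\to\infty}\Pr\bigl(\bar w_N\in p\mathbb Z^b\text{ for some }p>P\bigr)=0.\tag{4}$$

Steps 1 and 2 deal with the finitely many primes $p\le P$. Together with (4), they prove (3).

**Step 4: the proportion of visible elements.** In case (1), $\bar w_N$ equidistributes modulo $\prod_{p\le P}p$. With (4), this gives
$$\Pr(w_N\text{ is visible})\to\prod_p(1-p^{-b})=1/\zeta(b).$$
In case (2), by [ACV, Theorem 4.11], the proportion of visible elements in $S_N$ tends to
$$\frac{2^b-2}{(2^b-1)\zeta(b)}\quad(N\text{ even}),\qquad\frac{2^b}{(2^b-1)\zeta(b)}\quad(N\text{ odd}).$$
Combining these limits with (3) proves the theorem. ∎

## 5. Proof of Theorem D

We use four known facts.

**(a)** There is an integer f such that every element of the closed commutator subgroup of a 3-generated profinite group is a product of f commutators [NS].

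**(b)** For a reduced word W in a free group, let $c_W(g)$ be the maximal number of disjoint copies of W in the reduced word g. Then
$$\phi_W(g)=\lim_{j\to\infty}\frac{c_W(g^j)-c_{W^{-1}}(g^j)}{j}$$
is a homogeneous quasimorphism of defect at most 6 [Ca, Proposition 2.30 and Lemma 2.58]. In particular, it is conjugation invariant and has absolute value at most 6 on commutators. These are the Epstein–Fujiwara counting quasimorphisms, and their use to separate two conjugacy classes is standard.

**(c)** Let $u_1,\dots,u_m$ be a basis of a subgroup of $F_n$. A retract of $F_n$ containing $[u_1,\dots,u_m]$ contains every $u_i$ [STZ, Lemma 2.5(a)].

**(d)** If H is a finitely generated subgroup of a finitely generated free group F, then $\overline H\cong\widehat H$ and $\overline H\cap F=H$. This follows from M. Hall's theorem.

Let F be free on $a,b,z,x_1,y_1,\dots,x_f,y_f$. Put $\ell=24f+14$ and
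$$t=z^{\ell+1}\,(z[a,b])^{-\ell}\,[x_1,y_1]\cdots[x_f,y_f],\qquad H=\langle a,b,t\rangle.$$
The elements $a,b,t$ are independent in $F^{ab}$, so they form a basis of H.

**Lemma 6.** *$\overline H$ is a retract of $\widehat F$.*

*Proof.* By (a), there are $\xi_i,\eta_i\in\overline H$ with
$$[\xi_1,\eta_1]\cdots[\xi_f,\eta_f]=(t[a,b])^\ell\,t^{-\ell}.$$
Define $e:\widehat F\to\overline H$ by $a\mapsto a$, $b\mapsto b$, $z\mapsto t$, $x_i\mapsto\xi_i$, $y_i\mapsto\eta_i$. Then $e(t)=t^{\ell+1}t^{-\ell}=t$. So e is the identity on $\overline H$. ∎

**Lemma 7.** *H is not a retract of F.*

*Proof.* Suppose that there is a retraction. Let $u\in H$ be the image of z, and put $v=u[a,b]$. In the free group H we then have
$$t=u^{\ell+1}v^{-\ell}\kappa_1\cdots\kappa_f,\tag{5}$$
where the $\kappa_i$ are commutators.

Abelianising gives $u\equiv v\equiv t$ modulo $[H,H]$. So neither u nor v is a proper power, and neither is conjugate to $u^{-1}$ or $v^{-1}$.

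Also, u and v are not conjugate to each other. To see this, map H to the integral Heisenberg group, sending $a,b$ to the standard generators and t to 1. Then u and v have distinct central images.

Let U and V be the cyclic reductions of u and v in the basis $a,b,t$, named in whichever order gives $|U|\ge|V|$. Put $W=U^2$ and $\phi=\phi_W$.

We have $c_W(U^j)=\lfloor j/2\rfloor$. The word $W^{-1}$ does not occur in $U^j$, since otherwise $U^{-1}$ would be a cyclic permutation of U. Thus $\phi(U)=1/2$.

Suppose that $W^{\pm1}$ occurs in some $V^j$. It has periods $|U|$ and $|V|$, and length at least $|U|+|V|$. By the Fine–Wilf periodicity lemma, it has period $\gcd(|U|,|V|)$. Since U is not a proper power, this forces $|V|=|U|$. Then $U^{\pm1}$ is a cyclic permutation of V, which we have excluded. Thus $\phi(V)=0$.

Finally, $|\phi(t)|\le1/2$ because $|W|\ge2$. Applying φ to (5), whose right side has $f+2$ factors, gives
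$$\frac\ell2\le|(\ell+1)\phi(u)-\ell\phi(v)|\le\frac12+6(f+1)+6f.$$
So $\ell\le24f+13$, a contradiction. ∎

*Proof of Theorem D.* Lemmas 6 and 7 give the first assertion.

Let R be a retract of F that contains H and has least possible rank $n_0$. By the Hopf property, a proper retract of a finitely generated free group has smaller rank. So no proper retract of R contains H.

We have $n_0>3$. Otherwise e would map the 3-generated group $\overline R$ onto $\overline H\cong\widehat F_3$, and would be injective on $\overline R$ by the Hopf property. This gives $\overline R=\overline H$. Then $R=H$ by (d), contrary to Lemma 7.

For $n=n_0+j$ with $j\ge0$, write
$$F_n=R*F(s_1,\dots,s_j),\qquad K=H*F(s_1,\dots,s_j),\qquad w=[a,b,t,s_1,\dots,s_j].$$

*The element w is a test element of $F_n$.* Let ρ be an idempotent endomorphism fixing w. By (c), it fixes K pointwise. It therefore induces an idempotent endomorphism of $F_n/\langle\!\langle s_1,\dots,s_j\rangle\!\rangle\cong R$ that fixes H. This must be the identity.

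Since ρ also fixes each $s_i$, it is surjective on $F_n^{ab}$. Its image thus has rank n, so $\rho=\mathrm{id}$. By Turner's theorem, w is a test element.

*The element w is not a test element of any of the completions.* The map $e|_R$ and the identity on the $s_i$ define a retraction $\widehat F_n\to\overline K$. It fixes w, and its image is generated by $3+j<n$ elements. It induces an endomorphism of each pro-$\mathcal C$ completion. That completion needs n generators, so the induced endomorphism is not surjective. ∎

**Remark.** Let $w'$ be the commutator of $3+j$ distinct basis elements of $F_n$. Every homomorphism from K to a finite group extends to $F_n$, through the retraction onto $\overline K\cong\widehat K$. So the word maps of w and $w'$ have the same image in every finite group.

However, no endomorphism of $F_n$ sends w to $w'$. Composing one with a homomorphism $F_n\to K$ that sends $w'$ to w would give a non-surjective endomorphism fixing w. This answers negatively the question in [Si, §1] of whether every word is weakly profinitely rigid.
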